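\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Schoen surfaces from satellite quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rito, Roulleau and Sarti showed, with the help of a computer, that a
$4$-parameter family of quadrics cuts the Igusa quartic in $40$-nodal surfaces
whose double covers are Schoen surfaces. We write such quadrics in closed form
and prove the theorem by hand, from one polar identity for the Segre cubic and
one degeneration.
\end{abstract}

\section{Introduction}

Schoen \cite{Sc} discovered that the square of a genus $2$ curve, glued to its
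Jacobian, can be smoothed. The resulting surfaces have $K^2=16$, $p_g=5$ and
$q=4$, and they represent exceptional Hodge classes on their Albanese varieties.
Ciliberto, Mendes Lopes and Roulleau \cite{CMR} proved that a general one is a
double cover of a complete intersection of type $(2,4)$ in $\PP^4$, branched
over $40$ nodes.

Rito, Roulleau and Sarti \cite{RRS} found these complete intersections on the
Igusa quartic $I_4$. A quadric section of $I_4$ has $30$ singular points on the
$15$ double lines, and they obtained ten more by dualizing a quadric tangent to
the Segre cubic $S_3$ at ten points. Their proof uses Magma to compute the
quadric, to determine the singularities of the section, to check
$2$-divisibility on a special member, and to find a degeneration, which is then
compared with that of \cite{CMR}.

We give a proof of their theorem which needs neither a computer nor the results
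of \cite{CMR}. The lines joining a point $y\in\PP^4$ to the ten nodes of $S_3$
meet $S_3$ in ten further points, and the classical \emph{satellite quadric} of
$y$ is tangent to $S_3$ at all of them. Its dual $Q_y$ has the one-line equation
\eqref{eq:Q}. As $y$ tends to a general point of $S_3$, the surface $I_4\cap Q_y$
tends to a double Kummer surface. After blowing up one point and making a base
change of degree $2$, the limit becomes the quotient of Schoen's reducible surface
by an involution. The number of nodes, their $2$-divisibility and the nature of
the double cover all follow from this limit. The only calculation is the identity
of Lemma \ref{identity}, which gives both the ten tangencies and the equation of
the blow-up.

Two ideas come from earlier work: dualizing a quadric with ten tangencies is due
to \cite{RRS}, and proving $2$-divisibility by extending the double cover from the
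quotient of Schoen's reducible surface is due to \cite{CMR}. The satellite quadric
is the analogue of the satellite conic of a plane cubic \cite{Sa}. The ten
residual points also occur in the construction of conics on Heisenberg invariant
quartics \cite{Ek,Bo}, and related $10$-nodal sextic $K3$ surfaces are studied in
\cite{RRS,Do2}.

Section \ref{schoen} recalls the definition of Schoen surfaces. Section
\ref{construction} contains the theorem, the classical facts that we use, and the
proof.

\bigskip
\noindent{\bf Notation}

The ground field is $\CC$. A node is an ordinary double point. A set of nodes on a
surface is \emph{$2$-divisible} if the sum of the corresponding $(-2)$-curves is
divisible by $2$ in the Picard group of the minimal resolution; equivalently, if
there is a double cover branched exactly over these nodes. The $k$-th elementary
symmetric function is denoted by $e_k$. Discs are centred at $0$ and are shrunk
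when necessary.

\section{Schoen surfaces}\label{schoen}

Embed a smooth curve $C$ of genus $2$ in its Jacobian as a symmetric theta divisor,
and in $C\times C$ as the diagonal. Identifying the two copies gives a normal
crossing surface
\[
V=(C\times C)\cup_C J(C).
\]

\begin{theorem}[\cite{Sc}]\label{thmSc}
The deformations of $V$ are unobstructed, and $V$ is smoothable. Its smooth
deformations are surfaces of general type with $K^2=16$, $p_g=5$, $q=4$, and they
depend on four moduli.
\end{theorem}

Thus the smooth small deformations of $V$ lie in one irreducible $4$-dimensional
component $\mathcal M$ of the moduli space of surfaces of general type. The members
of $\mathcal M$ are the \emph{Schoen surfaces}. This is our only use of Theorem
\ref{thmSc}; we shall construct a smoothing of $V$ directly.

Let $\iota$ be the involution of $V$ which is $-1$ on $J(C)$ and is hyperelliptic on
both factors of $C\times C$. It has $6$ fixed points on the double curve, and
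$(36-6)+(16-6)=40$ elsewhere. So $V/\iota$ has exactly $40$ singular points off its
double curve, all of them nodes.

\section{The construction}\label{construction}

Let $W=\{x\in\CC^6:\sum x_i=0\}$, identified with its dual by
$x\cdot y=\sum x_iy_i$. The Igusa quartic $I_4\subset\PP(W)=\PP^4$ has equation
$4\sum x_i^4=(\sum x_i^2)^2$. Our aim is the main theorem of \cite{RRS}, in the
following explicit form.

\begin{theorem}\label{main}
For $y=(a,b,c,d,1,-1-a-b-c-d)\in W$, let $Q_y$ be the quadric
\begin{equation}\label{eq:Q}
e_3(y)\sum_{i<j}(x_i-x_j)^2\prod_{k\ne i,j}y_k\;+\;e_5(y)\,(x\cdot y)^2=0 .
\end{equation}
For generic $a,b,c,d$, the singular set of $X_y:=I_4\cap Q_y$ consists of exactly
$40$ nodes. This set is $2$-divisible, and the double cover $S_y\to X_y$ branched
over it is a Schoen surface. The surfaces $S_y$ depend on four moduli, so they are
Zariski dense in $\mathcal M$.
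\end{theorem}

Equation \eqref{eq:Q} is homogeneous in $y$, so from now on $y$ varies in all of $W$.

\subsection{The Segre cubic and Kummer quartics}\label{classical}

For $u,v,w\in W$ put
\[
F(u,v,w)=\sum u_iv_iw_i,\qquad F(u)=F(u,u,u),\qquad g(u)=F(u,u,\cdot)\in W^*=W.
\]
The Segre cubic is $S_3=\{F=0\}\subset\PP(W)$. A Kummer quartic is a quartic surface
with $16$ nodes. We use the following classical facts; see \cite[\S\S3.2, 3.3]{Hu},
\cite[\S\S9.4.4, 10.3]{Do1}, and also \cite{Ca} for (c) and \cite[Ch.~3]{CF} for (d).

\begin{itemize}
\item[(a)] The singular set of $S_3$ consists of ten nodes $n_1,\dots,n_{10}$. The
Gauss map $g$ sends $S_3$ birationally to $I_4$. The singular set of $I_4$ consists
of the $15$ lines obtained from $x_1=x_2$, $x_3=x_4$, $x_5=x_6$ by permuting the
coordinates.

\item[(b)] For general $y_0\in S_3$, the section $I_4\cap\{x\cdot y_0=0\}$ is a Kummer
quartic. Its nodes are $g(y_0)$ and one point on each of the $15$ lines.

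\item[(c)] Six distinct lines of $S_3$ pass through a general $y_0\in S_3$. The
projection $S_3\dashrightarrow\PP^3$ from $y_0$ is branched along a Kummer quartic,
whose nodes are the images of these lines and of the $n_k$.

\item[(d)] A Kummer quartic with a chosen node is $J(C)/\pm1$ for a genus $2$ curve
$C:s^2=f(t)$, with the origin over that node. A conic cut doubly by a plane is the
image of a symmetric theta divisor. The map $(p_1,p_2)\mapsto p_1-p_2$ identifies the
blow-up at the chosen node with the quotient of $(C\times C)/\iota$ by the exchange of
factors, the diagonal going to the exceptional curve. In suitable coordinates, the
projection from the node is
\[
(\kappa_1:\kappa_2:\kappa_3)=(1:t_1+t_2:t_1t_2)
\]
and the tangent cone is $\kappa_2^2-4\kappa_1\kappa_3=0$. The projection is a double
cover branched along six tangent lines of this conic, and the other $15$ nodes lie
over their intersection points. In particular the tangent cone cuts a reduced curve
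which avoids these $15$ nodes.
\end{itemize}

\subsection{The quadric and its ten tangencies}

Assume that $y_1\cdots y_6\,e_5(y)\neq0$. Then the polar form $P_y=F(y,\cdot,\cdot)$
is nondegenerate on $W$. Indeed, $P_y(\eta,\cdot)=x$ means that
$y_i\eta_i=x_i-\lambda$ for a constant $\lambda$, which is determined by
$\sum\eta_i=0$. The dual quadratic form is therefore
\[
P_y^*(x)=x\cdot\eta=\sum\frac{x_i^2}{y_i}-\frac{(\sum x_i/y_i)^2}{\sum 1/y_i}
=\frac1{e_5(y)}\sum_{i<j}(x_i-x_j)^2\prod_{k\ne i,j}y_k .
\]
Since $F(y)=3e_3(y)$ on $W$, the quadric $Q_y$ is defined by
\begin{equation}\label{eq:q}
q_y(x)=F(y)\,P_y^*(x)+3(x\cdot y)^2 .
\end{equation}
Put $\eps=F(y)$, and consider the forms of degrees $1,2,3,4$ in $u\in W$
\[
\alpha=F(y,y,u),\qquad \beta=F(y,u,u),\qquad \gamma=F(u),\qquad \delta=P_y^*(g(u)).
\]
Set $A=3\beta+2\gamma$ and $B=4\gamma+3\delta$.

\begin{lemma}\label{identity}
If $F(y+u)=0$ and $x=g(y+u)$, then
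\[
3\,x\cdot y=\eps-A,\qquad 3P_y^*(x)=-\eps+2A+B,\qquad 3q_y(x)=A^2+\eps B .
\]
\end{lemma}

\begin{proof}
From $x=P_y(y+2u,\cdot)+g(u)$ we get
\[
x\cdot y=\eps+2\alpha+\beta,\qquad P_y^*(x)=\eps+4\alpha+6\beta+4\gamma+\delta .
\]
Eliminating $\alpha$ by means of
\begin{equation}\label{eq:F}
0=F(y+u)=\eps+3\alpha+3\beta+\gamma
\end{equation}
gives the first two formulas. Hence
$3q_y(x)=\eps(-\eps+2A+B)+(\eps-A)^2=A^2+\eps B$.
\end{proof}

As $g(n_k)=0$, we have $F(y+tn_k)=\eps+3tF(y,y,n_k)$. So, when $F(y,y,n_k)\ne0$, the
line joining $y$ to $n_k$ meets $S_3$ again at
\[
\xi_k=y-\frac{\eps}{3F(y,y,n_k)}\,n_k .
\]

\begin{proposition}\label{tangent}
If $g:S_3\dashrightarrow I_4$ is a local isomorphism at $\xi_k$, then $g(\xi_k)$ is a
singular point of $X_y$.
\end{proposition}

\begin{proof}
At $u=\xi_k-y$ we have $g(u)=0$. Hence $\beta=g(u)\cdot y$, $\gamma=g(u)\cdot u$,
$d\gamma=3g(u)$, $\delta$ and $d\delta$ all vanish there. So $A$, $B$ and $dB$ vanish,
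and $A^2+\eps B$ vanishes together with its differential.
\end{proof}

\begin{remark}
Inverting a rank one modification of $P_y$ shows that $Q_y$ is dual to
$4F(y)F(y,\xi,\xi)=3F(y,y,\xi)^2$. This is the satellite quadric, which contains the
residual intersections with $S_3$ of the tangent lines through $y$. For
$y=(1,1,1,1,1,-5)$, equation \eqref{eq:Q} becomes $5(x_1^2+\dots+x_5^2)=7x_6^2$, the
$\Sigma_5$-invariant example of \cite[\S4]{RRS}. Neither observation is needed below.
\end{remark}

\subsection{The degeneration}\label{degeneration}

Fix a general point $y_0$ of $S_3$ and a complement $W'$ of $\CC y_0$ in $W$. Choose a
holomorphic arc $y(\eps)\in y_0+W'$, defined on a disc $\Delta$, with $y(0)=y_0$ and
$F(y(\eps))=\eps$. By \eqref{eq:q}, the surfaces $X_{y(\eps)}$ form the hypersurface
\begin{equation}\label{eq:family}
3\ell^2+\eps p=0,\qquad\text{where } \ell=x\cdot y(\eps),\quad p=P^*_{y(\eps)}(x),
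\end{equation}
of $I_4\times\Delta$. Its central fibre is twice the Kummer quartic $K_1$ of (b), which
has a node at $x_0=g(y_0)$.

Let $\mathcal Y$ be the blow-up of this hypersurface at $(x_0,0)$. Let $\mathcal X$ be
the normalization of the base change of $\mathcal Y$ by $\eps=\tau^2$, and let
$\mathcal X_\tau$ denote its fibres.

\begin{proposition}\label{limit}
For small $\tau\ne0$ we have $\mathcal X_\tau=X_{y(\tau^2)}$, and
$\mathcal X_0\cong V/\iota$ for some curve $C$ of genus $2$. Along the double curve of
$\mathcal X_0$, the threefold $\mathcal X$ is locally $\CC^3/\pm1$ at the images of the
six fixed points of $\iota$, and $\CC^3$ elsewhere. In both cases $\tau=z_1z_2$, where
$z_1,z_2,z_3$ are coordinates on $\CC^3$.
\end{proposition}

\begin{proof}
\emph{Step 1: the blow-up.}
Near $x_0$ write $x=g(\xi)$, with $\xi\in y_0+W'$ and $F(\xi)=0$. Since the arc is
transverse to $S_3$, the vector $u=\xi-y(\eps)\in W'$ is a system of coordinates on
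$I_4\times\Delta$ at $(x_0,0)$. By Lemma \ref{identity}, our hypersurface is
$A^2+\eps B=0$. By \eqref{eq:F} and the definitions, the functions $\eps,A,B$ of $u$
have leading terms $-3\alpha,\,3\beta,\,4\gamma$, where from now on $\alpha$ and $\beta$
are taken at $y=y_0$. In a chart of the blow-up of $I_4\times\Delta$, with exceptional
divisor $\rho=0$, we can thus write $\eps=\rho L$, $A=\rho^2M$, $B=-\rho^3N$. Then
$\mathcal Y\to\Delta$ is given by
\begin{equation}\label{eq:chart}
M^2=LN,\qquad \eps=\rho L,
\end{equation}
and $L,M,N$ restrict to $-3\alpha,\,3\beta,\,-4\gamma$ on the exceptional divisor
$\PP(W')$.

The central fibre of $\mathcal Y$ has two components. One is $\{L=M=0\}$, the blow-up
$\widetilde K_1$ of $K_1$ at $x_0$. The other is
\[
K_2=\{9\beta^2-12\alpha\gamma=0\}\subset\PP(W').
\]
Its equation is the discriminant of $F(ty_0+u)=3\alpha t^2+3\beta t+\gamma$, so $K_2$ is
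the Kummer quartic of (c). The components meet along the exceptional curve of
$\widetilde K_1$, which is the smooth conic $\Gamma=\{\alpha=\beta=0\}$. The cubic
$\gamma$ cuts $\Gamma$ in the directions of the lines of $S_3$ through $y_0$. By (c)
these form a set $R$ of six distinct points. Hence $\rho,L,M$ have independent
differentials along $\Gamma$, and $\rho,L,M,N$ are local coordinates at the points
of $R$.

\smallskip
\emph{Step 2: the quadric $p=0$ cuts the hyperplane of $K_1$ in the tangent cone at
$x_0$.}
We have $x_0=P_{y_0}(y_0,\cdot)$, so the hyperplane $x\cdot y_0=0$ is the polar of $x_0$
for the nondegenerate form $P^*_{y_0}$. As it contains $x_0$, it meets $p=0$ in a
quadric cone with vertex $x_0$. On $K_1$ we have $\eps=\ell=0$, so Lemma \ref{identity}
gives $A=0$ and $3p=B$. Thus $p|_{K_1}$ vanishes to order at least $3$ at $x_0$, and the
cone is the tangent cone.

\smallskip
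\emph{Step 3: local equations of $\mathcal X$.}
Near each point of the central fibre we give a normal space which is finite over the
base change of $\mathcal Y$, and isomorphic to it for $\tau\neq0$. This space is then
$\mathcal X$.
\begin{itemize}
\item On $K_2\setminus\Gamma$ the function $L$ is a unit, so the fibre of $\mathcal Y$ is
the normal surface $K_2$. The base change is therefore already normal.

\item On $\widetilde K_1\setminus\Gamma$ adjoin $w=\ell/\tau$, so that \eqref{eq:family}
becomes $\ell=\tau w$, $3w^2+p=0$. This is a flat family of complete intersections. Its
central fibre is the double cover $3w^2+p=0$ of $K_1\setminus\{x_0\}$, which is normal by
Step 2 and (d). So the total space is normal.

\item On $\Gamma\setminus R$ the threefold $\mathcal Y$ is smooth, with coordinates
$\rho$, $z_2=M/\sqrt N$ and a coordinate $z_3$ along $\Gamma$. The base change
$\tau^2=\rho z_2^2$ is normalized by $\rho=z_1^2$, $\tau=z_1z_2$.

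\item At a point of $R$, the base change of \eqref{eq:chart} is normalized by
$\CC^3/\pm1$, with
\[
\rho=z_1^2,\quad L=z_2^2,\quad M=z_2z_3,\quad N=z_3^2,\quad \tau=z_1z_2 .
\]
\end{itemize}

\emph{Step 4: the central fibre.}
By Step 3, $\mathcal X_0$ is reduced, and is obtained by gluing two normal surfaces along
$\Gamma$. One is $K_2$. The other is the double cover $T$ of $\widetilde K_1$ defined by
$\sqrt p$. The singular points of either surface on $\Gamma$ are the points of $R$.

Apply (d) to $K_1$ and $x_0$. By Step 2, the function field of $T$ is obtained from that
of $K_1$ by adjoining a square root of
\[
(\kappa_2^2-4\kappa_1\kappa_3)/\kappa_1^2=(t_1-t_2)^2 .
\]
The function $t_1-t_2$ is $\iota$-invariant and changes sign under the exchange of
factors. Hence $T=(C\times C)/\iota$, and $\Gamma$ is the image of the diagonal. On the
other side, the plane $\alpha=0$ cuts $K_2$ in $2\Gamma$. So $K_2=J(C')/\pm1$, and
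$\Gamma$ is the image of a symmetric theta divisor $C'$. Both $C$ and $C'$ are the double
cover of $\Gamma$ branched over $R$. They are therefore isomorphic over $\Gamma$, and
$\mathcal X_0\cong V/\iota$.
\end{proof}

\subsection{The $40$ nodes}

\begin{proposition}\label{nodes}
For small $\tau\neq0$, the singular set of $\mathcal X_\tau$ consists of $40$ nodes: the
ten points $g(\xi_k)$ and two points on each singular line of $I_4$. Near each of the
$40$ nodes of $\mathcal X_0\setminus\Gamma$, the family $\mathcal X$ is the product of
$\CC^2/\pm1$ with the disc.
\end{proposition}

\begin{proof}
By Proposition \ref{limit}, $\mathcal X_\tau$ is smooth except possibly near the $40$
nodes of $\mathcal X_0\setminus\Gamma$. Near each of these, the Morse lemma puts the
family in the form $z_1^2+z_2^2+z_3^2=\varphi(\tau)$. For small $\tau\ne0$ this gives one
node if $\varphi\equiv0$, and no singular point otherwise. So it is enough to exhibit
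$40$ distinct singular points of $\mathcal X_\tau$.

A singular line of $I_4$ meets the hyperplane of $K_1$ transversally, at a node where
$p\neq0$ by Step 2 and (d). On this line \eqref{eq:family} reads
$\ell=\pm\tau\sqrt{-p/3}$, and has two distinct solutions close to that node. This gives
$30$ singular points away from $x_0$.

Since $y_0$ is general, $F(y_0,y_0,n_k)\ne0$ and the ten lines joining $y_0$ to the $n_k$
are distinct. So for small $\eps\ne0$ the ten points $\xi_k$ are distinct and close to
$y_0$, where $g$ is a local isomorphism. By Proposition \ref{tangent} they give ten
singular points close to $x_0$.
\end{proof}

\subsection{The double cover}

\begin{proposition}\label{cover}
The map $V\to\mathcal X_0$ extends to a double cover $\mathcal S\to\mathcal X$, where
$\mathcal S$ is a smooth threefold. For small $\tau\ne0$ the fibre $\mathcal S_\tau$ is
smooth, and $\mathcal S_\tau\to\mathcal X_\tau$ is branched exactly over the $40$ nodes.
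\end{proposition}

\begin{proof}
The cover $V\to\mathcal X_0$ is unramified outside the images of the $46$ fixed points of
$\iota$. Near such an image $o$, Propositions \ref{limit} and \ref{nodes} provide a local
double cover of $\mathcal X$: either $\CC^3\to\CC^3/\pm1$, or the product of
$\CC^2\to\CC^2/\pm1$ with the disc. Its central fibre with the origin removed is a
punctured ball in $\CC^2$, or two such glued along a punctured disc, and so is simply
connected. Thus a punctured neighbourhood of $o$ in $\mathcal X_0$ has only one connected
unramified double cover, and over it the local cover is isomorphic to $V$.

Choose small disjoint compact neighbourhoods $D_o\subset\mathcal X$ of the $46$ points,
and open neighbourhoods $D'_o$ with closure in the interior of $D_o$. An unramified double
cover of a compact subset of $\mathcal X$ extends to a neighbourhood of it, and so does an
isomorphism between two such covers. We apply this to the cover induced by $V$ on
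$Z=\mathcal X_0\setminus\bigcup D'_o$, and to its isomorphisms with the local covers over
the sets $Z\cap D_o$. By properness, after shrinking the disc, the neighbourhoods so
obtained contain $\mathcal X\setminus\bigcup D'_o$ and $D_o\setminus D'_o$ respectively.
The covers therefore glue to a double cover $\mathcal S\to\mathcal X$.

The surfaces $\mathcal S_0$ and $V$ are Cohen--Macaulay, finite over $\mathcal X_0$, and
agree outside finitely many points, so $\mathcal S_0=V$. The other assertions are read
from the local models.
\end{proof}

\subsection{The generic member}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U\subset\PP(W)$ be the set of points $y$ with $y_1\cdots y_6\,e_5(y)\ne0$ such that:
\begin{itemize}
\item the $\xi_k$ are defined, $g$ is a local isomorphism at each of them, and the
$g(\xi_k)$ together with the intersections of $Q_y$ with the $15$ lines are $40$ distinct
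points;
\item $X_y$ has at most $40$ singular points, all of them nodes.
\end{itemize}
These conditions are Zariski open, and by Proposition \ref{nodes} and its proof they hold
at $y(\eps)$ for small $\eps\ne0$. By Proposition \ref{tangent}, $X_y$ has exactly $40$
nodes for every $y\in U$.

Over the connected set $U$, the minimal resolutions of the $X_y$, with their exceptional
curves, form a family which is topologically locally trivial. The existence of a double
cover branched exactly along these curves is a topological property. By Proposition
\ref{cover} it therefore holds for all $y\in U$, that is, the nodes are $2$-divisible. The
cover $S_y$ is unique, because the resolution is diffeomorphic to a smooth complete
intersection and hence simply connected. Locally on $U$ the $S_y$ form a holomorphic family
of smooth surfaces. Their canonical bundle is the pullback of $\mathcal O(1)$, so they are
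of general type.

By Proposition \ref{cover}, $S_{y(\eps)}$ is a smooth small deformation of $V$ for small
$\eps\neq0$. By openness of versality, so is $S_y$ for all $y$ close to $y(\eps)$. The
closed analytic subset $\{y\in U: S_y\in\mathcal M\}$ thus has interior points, and equals
$U$. Hence $S_y$ is a Schoen surface for every $y\in U$.

It remains to count moduli. The closure of the family of quadrics $Q_y$ is irreducible, and
properly contains the closed $3$-dimensional family of double hyperplanes $(x\cdot y)^2=0$,
$y\in S_3$. So it has dimension $4$, and $X_y$ determines $Q_y$. For $y,y'\in U$, an
isomorphism $X_{y'}\to X_y$ is a projectivity, since both surfaces are canonically embedded.
It sends each singular line of $I_4$ to one of the finitely many lines joining two nodes of
$X_y$. It is determined by the images of these $15$ lines: each of them meets the others in
three points, and their union is connected and spans $\PP^4$. So only finitely many of the
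surfaces $X_{y'}$ are isomorphic to $X_y$. As $S_y$ has only finitely many involutions, the
$S_y$ depend on four moduli.
\end{proof}

\end{document}
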